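\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\0}{\mathbf 0}
\newcommand{\LL}{\mathbb L}
\newcommand{\Pdot}{\mathbf P^\bullet}
\newcommand{\Adot}{\mathbf A^\bullet}
\newcommand{\ee}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hp}{\operatorname{hp}}
\newcommand{\mult}{\operatorname{mult}}

\title{L\^e Modules, Traces, and Equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Massey expressed the trace of the monodromy on each L\^e module of a hypersurface singularity in terms of the critical locus. We do the same for the traces of all powers, using the jet schemes of the critical locus. We then prove that the eigenvalues are equidistributed on the unit circle, up to an error which is bounded, with the best possible constant, by polar multiplicities. Consequently, for a function of $n+1$ variables and generic coordinates, Massey's bound $\lambda^0$ on the reduced Euler characteristic of the complex link of the critical locus improves to $(2n+4)(\lambda^0)^{n/(n+1)}$. The exponent is optimal. Neither bound holds for the sum of the reduced Betti numbers.
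\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an analytic function near the origin in $\C^{n+1}$, whose critical locus $\Sigma f$ may have any dimension. For such an $f$, Massey's L\^e numbers $\lambda^j$ \cite{lecycles} take the place of the Milnor number. In \cite{lemod}, he realized $\lambda^j$ as the rank of a L\^e module, on which the Milnor monodromy induces an automorphism $\alpha_j$. His main theorem says that the trace of $\alpha_j$ is, up to sign, the difference of the Euler characteristics of two complex links of $\Sigma f$. As the eigenvalues are roots of unity, this difference is at most $\lambda^j$ in absolute value.

The trace says a great deal when $\lambda^j$ is small, and this is how it is used in \cite{lemod} and, recently, in \cite{massey25}. When $\lambda^j$ is large, it says little. In this paper we describe all of the eigenvalues.

In Section~\ref{sec:powers}, we extend the trace formula to every power of $\alpha_j$ (Theorem~\ref{thm:powers}). The Euler characteristics acquire a weight, which depends only on the critical locus as a scheme.

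Section~\ref{sec:eigen} contains our main result, Theorem~\ref{thm:main}. The number of eigenvalues of $\alpha_j$ in any arc of the unit circle differs from the number predicted by the length of the arc by at most $(n-j+2)\kappa^j$, where $\kappa^j$ is a sum of multiplicities of polar curves. The traces are bounded in terms of $\kappa^j$ as well. We assume nothing beyond the hypothesis of Massey's theorem.

In Section~\ref{sec:bounds}, we deduce that, for generic coordinates and fixed $n\geq1$, the eigenvalues of $\alpha_0$ become equidistributed whenever $\lambda^0\to\infty$, and that the complex link $\LL$ of $\Sigma f$ satisfies
$$
|\chi(\LL)-1|\ \leq\ (2n+1)\gamma\ \leq\ (2n+4)\,(\lambda^0)^{n/(n+1)},
$$
where $\gamma$ is the multiplicity of the polar curve. We have not found the equidistribution statement in the literature even for isolated critical points. There, the finer question of K.~Saito \cite{ksaito} on the distribution of the spectrum has been studied for particular families \cite{almiron}, \cite{alberich}.

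The examples of Section~\ref{sec:examples} show that the constant $n-j+2$ and the exponent $n/(n+1)$ are optimal, and that Euler characteristics cannot be replaced by sums of Betti numbers. The best constants in our bounds on the traces are determined only up to a factor of $2$.

\section{Quick Review of L\^e Modules}\label{sec:review}

Throughout, $f:(\U,\0)\to(\C,0)$ is a non-constant analytic function, not necessarily reduced, on a small neighborhood of the origin in $\C^{n+1}$, and $\0\in\Sigma f\subseteq V(f)$. We put $s:=\dim_\0\Sigma f$, and write $F_{f,p}$ for the Milnor fiber at $p$ and $\mathfrak m$ for the ideal of the origin. As only eigenvalues concern us, we use complex coefficients. For standard facts on constructible sheaves and functions, see \cite{schurmann}.

The complex $\Pdot:=\phi_f[-1]\C^\bullet_\U[n+1]$ is perverse and is supported on $\Sigma f$. It is the direct sum of the generalized eigensheaves $\Pdot_\zeta$ of the monodromy, where $\zeta$ runs over finitely many roots of unity. Given linear coordinates $\mathbf z=(z_0,\dots,z_n)$, put
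$$
\Psi^j:=\psi_{z_{j-1}}[-1]\cdots\psi_{z_0}[-1],\qquad \Phi^j:=\phi_{z_j}[-1]\Psi^j,
$$
where $\Psi^0$ is the identity. Each nearby cycle functor lowers the dimension of the support. The coordinates are {\it isolating} if $\dim_\0\operatorname{supp}\Phi^j\Pdot\leq0$ for all $j$; generic coordinates are isolating. In this case the {\it L\^e module} $M^j:=H^0(\Phi^j\Pdot)_\0$ has dimension $\lambda^j$, and carries the {\it L\^e-Milnor monodromy} $\alpha_j$, which is defined over $\Z$.

For $0\leq j\leq s$, the links of $\Sigma f$ are
$$
\LL^{s-j}:=B_\epsilon\cap\Sigma f\cap V(z_0-a_0,\dots,z_{j-1}-a_{j-1}),
$$
where $B_\epsilon$ is an open ball and $0<|a_0|\ll\dots\ll|a_{s-1}|\ll\epsilon\ll1$. We put $\LL^{-1}:=\emptyset$.

\begin{thm}[Massey {\cite[Section 4]{lemod}}]\label{thm:massey}
For isolating coordinates and $0\leq j\leq s$,
$$\tr\alpha_j=(-1)^{n-j}\big(\chi(\LL^{s-j-1})-\chi(\LL^{s-j})\big).$$
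Hence $|\chi(\LL^{s-j-1})-\chi(\LL^{s-j})|\leq\lambda^j$.
\end{thm}

Suppose now that $z_0$ is generic. The {\it polar curve} $\Gamma$ is the closure of $V(\partial f/\partial z_1,\dots,\partial f/\partial z_n)-\Sigma f$. It is reduced, and
\begin{equation}\label{eq:polar}
\gamma:=\mult_\0\Gamma=\big(\Gamma\cdot V(z_0)\big)_\0,\qquad
\lambda^0=\big(\Gamma\cdot V(\partial f/\partial z_0)\big)_\0\geq(\mult_\0f-1)\gamma .
\end{equation}
The complex link $\LL_V:=B_\epsilon\cap V(f,z_0-a_0)$ of the hypersurface is homotopy-equivalent to a bouquet of $\gamma$ spheres of dimension $n-1$, so that
\begin{equation}\label{eq:link}
1-\chi(\LL_V)=(-1)^n\gamma .
\end{equation}
See \cite{leattach}, \cite{teissierpolar}, and \cite{lecycles}. When $n=0$, we have $\Gamma=\U$ and $\gamma=1$.

\section{Traces of Powers}\label{sec:powers}

Every complex analytic space $X$ carries an intrinsic constructible function $\nu_X$, the {\it Behrend function}. If $X$ is defined by the Jacobian ideal of a function $g$ on a manifold of dimension $d$, then
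\begin{equation}\label{eq:behrend}
\nu_X(x)=(-1)^d\big(1-\chi(F_{g,x})\big);
\end{equation}
see \cite{behrend} and \cite[Chapter 4]{joycesong}.

\begin{defn}
Let $Z$ be $\Sigma f$ with the structure given by the Jacobian ideal, and let $J_kZ$ be its $k$-th jet scheme, which parametrizes the morphisms $\operatorname{Spec}\C[t]/(t^{k+1})\to Z$. For $p\in\Sigma f$, we let $\nu_k(p)$ be the value of $\nu_{J_kZ}$ at the constant jet $p$.
\end{defn}

\begin{prop}\label{prop:jets}
For $p\in\Sigma f$ and $k\geq0$, the Lefschetz number of the $k$-th power of the monodromy on the stalk of $\Pdot$ at $p$ is $(-1)^{k(n+1)}\nu_k(p)$.
\end{prop}

\begin{proof}
For $k=0$, this is \eqref{eq:behrend}. Let $k\geq1$. For a jet $x(t)=x_0+x_1t+\dots+x_kt^k$ in $\U$, let $f_r(x)$ be the coefficient of $t^r$ in $f(x(t))$. The derivative of $f_k$ with respect to $x_i$ is the coefficient of $t^{k-i}$ in $df(x(t))$. Hence the Jacobian ideal of $f_k$ defines $J_kZ$, in a manifold of dimension $(k+1)(n+1)$.

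Let $\Lambda$ be the Lefschetz number of the $k$-th power of the monodromy on $H^*(F_{f,p})$. The number in the statement is $(-1)^n(\Lambda-1)$. By \eqref{eq:behrend}, it suffices to show that $\chi(F_{f_k,p})=\Lambda$.

Let $A:=f_k^{-1}(1)$, and let $q:A\to\U$ be given by $q(x)=x_0$. We may compute $F_{f_k,p}$ with the subanalytic neighborhoods defined by $|x_0-p|<\epsilon$ and $|x_i|<\epsilon^i$ for $i\geq1$. The substitution $t\mapsto\delta^{-1/k}t$ identifies the fiber $f_k=\delta$ in such a neighborhood with
$$
q^{-1}(B_\epsilon(p))\cap\{|x_i|<R^i\ \text{for } i\geq 1\},\qquad R=\epsilon\,\delta^{-1/k}.
$$
For large $R$, this is homotopy-equivalent to $q^{-1}(B_\epsilon(p))$. So $H^*(F_{f_k,p})$ is the stalk cohomology of $Rq_*\C_A$ at $p$. As $A$ is Zariski open in its closure in $\U\times\mathbb P^{k(n+1)}$, the stalks of $Rq_*\C_A$ and $Rq_!\C_A$ have the same Euler characteristic. Therefore $\chi(F_{f_k,p})=\chi(q^{-1}(p))$.

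For $1\leq r\leq k$, let $C_r$ be the set of $k$-jets at $p$ along which $f$ has order exactly $r$. Then $q^{-1}(p)$ is the disjoint union of the $A\cap C_r$. Suppose that $r<k$. The substitution $t\mapsto t+at^{k-r+1}$ is an automorphism of $C_r$ which fixes $f_r$ and adds $raf_r$ to $f_k$. It therefore gives a bijective morphism $\C\times(A\cap C_r)\to C_r$. But $\chi(C_r)=0$, because the $\C^*$-action $t\mapsto ct$ has no fixed point on $C_r$. Hence $\chi(q^{-1}(p))=\chi(A\cap C_k)$.

Finally, $A\cap C_k$ is the set of $k$-jets at $p$ with $f(x(t))\equiv t^k$ modulo $t^{k+1}$. Its Euler characteristic is $\Lambda$, by the theorem of Denef and Loeser \cite[Theorem 1.1]{dllef}. (They state this for algebraic $f$. Their proof is a computation on an embedded resolution, and is the same for an analytic germ.)
\end{proof}

\begin{thm}\label{thm:powers}
For isolating coordinates, $0\leq j\leq s$, and all $k\geq0$,
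$$
\tr(\alpha_j^k)=(-1)^{k(n+1)+j}\left(\int_{\LL^{s-j}}\nu_k\,d\chi-\int_{\LL^{s-j-1}}\nu_k\,d\chi\right).
$$
In particular, the characteristic polynomial of $\alpha_j$ is determined by $Z$, the restrictions of the coordinates to $\Sigma f$, and the parity of $n$.
\end{thm}

\begin{proof}
Let $\Adot$ be one of the $\Pdot_\zeta$, and write $\chi(\Adot)$ for its stalkwise Euler characteristic. The description of nearby cycles by Milnor fibers gives
$$\chi(\Psi^j\Adot)(\0)=(-1)^j\int_{\LL^{s-j}}\chi(\Adot)\,d\chi,$$
where both sides vanish for $j=s+1$. The canonical distinguished triangle gives
$$\chi(\Phi^j\Adot)(\0)=\chi(\Psi^j\Adot)(\0)+\chi(\Psi^{j+1}\Adot)(\0).$$
The left side is the multiplicity of $\zeta$ as an eigenvalue of $\alpha_j$. Multiply by $\zeta^k$, sum over $\zeta$, and use Proposition~\ref{prop:jets}, which says that $\sum_\zeta\zeta^k\chi(\Pdot_\zeta)=(-1)^{k(n+1)}\nu_k$.
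\end{proof}

\begin{rem}
For $k=1$, the set $A\cap C_k$ is empty. Thus $\nu_1=1$, and we recover Theorem~\ref{thm:massey}. For $k=2$, that set is the product of an affine space and the affine quadric defined by the Hessian, which gives $\nu_2(p)=(-1)^{\dim T_pZ}$.
\end{rem}

\section{L\^e-Milnor Eigenvalues}\label{sec:eigen}

In this section, we show that the eigenvalues of $\alpha_j$ are evenly spread. We write $\ee(x):=\exp(2\pi\sqrt{-1}\,x)$.

\begin{defn}
For real $x$, let $\sigma(x):=r-\frac12$, where $r\in(0,1]$ and $r\equiv x$ modulo $\Z$. If an automorphism $\alpha$ has eigenvalues $\ee(x_1),\dots,\ee(x_\lambda)$, its {\it discrepancy function} is
$$\Delta_\alpha(\theta):=\sum_{r=1}^\lambda\sigma(\theta-x_r).$$
\end{defn}

Let $1_\Z$ be the characteristic function of $\Z$. For every integer $N\geq1$,
\begin{equation}\label{eq:saw}
\sigma(x)+\sigma(-x)=1_\Z(x),\qquad \sum_{u\in\mathbb R/\Z,\ Nu=x}\sigma(u)=\sigma(x).
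\end{equation}
In particular, a cyclic permutation of $N$ basis vectors has discrepancy function $\sigma(N\theta)$. For $0\leq\theta_2-\theta_1\leq1$,
\begin{equation}\label{eq:arc}
\Delta_\alpha(\theta_2)-\Delta_\alpha(\theta_1)=\lambda(\theta_2-\theta_1)-\#\{r\mid x_r\in[\theta_1,\theta_2)+\Z\}.
\end{equation}
If $\alpha$ is real and $k\geq1$, the Fourier series of $\sigma$ gives
\begin{equation}\label{eq:fourier}
\tr(\alpha^k)=-2\pi k\int_0^1\Delta_\alpha(\theta)\sin(2\pi k\theta)\,d\theta,
\quad\text{so}\quad |\tr(\alpha^k)|\leq4k\sup|\Delta_\alpha|.
\end{equation}

We shall express $\Delta_{\alpha_0}(\theta)$ through the average Hodge level of a vector space of dimension $\gamma$. For a graded vector space $H^*$ with a Hodge filtration, put
$$\hp(H^*):=\sum_{k,p}(-1)^k\dim\operatorname{Gr}_F^pH^k\cdot y^p.$$
For a polynomial $P(y)$, put $Q(P):=P'(1)-\frac n2P(1)$. The next lemma is a Riemann--Roch formula of a known kind; compare \cite{fresan}.

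\begin{lem}\label{lem:rr}
Let $X$ be a smooth projective variety of dimension $n$, and let $C=\bigcup C_l$ be a union of smooth divisors with normal crossings. Let $L$ be a rank one local system of finite order on $X-C$, with monodromy $\ee(-r_l)$ around $C_l$. Put $C_l^\circ:=C_l-\bigcup_{i\neq l}C_i$. Then
$$Q\big(\hp H_c^*(X-C;L)\big)=\sum_l\sigma(r_l)\,\chi(C_l^\circ).$$
\end{lem}

\begin{proof}
Take $r_l\in(0,1]$, and let $\mathcal L$ be the logarithmic extension of $L$ with residues $r_l$. Then $c_1(\mathcal L)=-\sum r_lC_l$, and
$$\operatorname{Gr}^p_FH^k_c(X-C;L)\cong H^{k-p}\big(X;\Omega^p_X(\log C)\otimes\mathcal L\big);$$
see \cite{ev}, \cite{timm}. Let $T:=T_X(-\log C)$ have Chern roots $u_1,\dots,u_n$. Since $\operatorname{td}X=\operatorname{td}T\cdot\prod_l\operatorname{td}\mathcal O(C_l)$, Riemann--Roch gives
$$
\hp H_c^*(X-C;L)=\int_X\prod_{a=1}^n\Big(u_a+(1-y)\frac{u_a}{e^{u_a}-1}\Big)\cdot\Big(1-\sum_l\sigma(r_l)C_l+\cdots\Big).
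$$
At $y=1$, the product over $a$ has value $c_n(T)$ and derivative $-c_{n-1}(T)+\frac n2c_n(T)$. So $Q$ takes it to $-c_{n-1}(T)$. Finally, $c_{n-1}(T)\cdot C_l=\chi(C_l^\circ)$, because $T|_{C_l}$ is an extension of the logarithmic tangent bundle of $C_l$ by a trivial line bundle.
\end{proof}

\begin{thm}\label{thm:generic}
Suppose that $z_0$ is generic. Then, for all real $\theta$,
$$
\big|\Delta_{\alpha_0}(\theta)+\gamma\,\sigma(\theta)\big|\leq\frac{n+1}2\,\gamma .
$$
Moreover, $|\tr\alpha_0+\gamma|\leq2n\gamma$.
\end{thm}

\begin{proof}
{\it Step 1: the eigenvalues in terms of a resolution.}
Let $\rho:Y\to\U$ be a projective log resolution of the ideal $f\cdot\mathfrak m$ which is an isomorphism over $\U-V(f)$. Let $D_i$ be the components of $\rho^{-1}(V(f))$, where $i\in I_0$ if $D_i$ lies in the projective divisor $E:=\rho^{-1}(\0)$, and $i\in I_1$ otherwise. Put $g:=z_0\circ\rho$. The linear forms generate the invertible sheaf $\mathfrak m\mathcal O_Y$. So, by Bertini's theorem, near $E$ we have
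$$\operatorname{div}g=\sum_{i\in I_0}e_iD_i+D_H,$$
where $D_H$ is smooth and has normal crossings with the $D_i$.

For every index, let $N_i$ and $e_i$ be the orders of $f\circ\rho$ and $g$ along $D_i$. Thus $N_H=0$, $e_H=1$, $e_l=0$ for $l\in I_1$, and $N_i\geq2e_i\geq2$ for $i\in I_0$. For a set $I$ of indices, let $D_I^\circ$ consist of the points which lie on $D_i$ precisely when $i\in I$. For $i\in I_0$ and $l\neq i$, put $\chi_i:=\chi(D^\circ_{\{i\}})$ and $\chi_{il}:=\chi(D^\circ_{\{i,l\}})$.

We follow A'Campo \cite{acampo}, working in the Grothendieck group of vector spaces with an automorphism, here the monodromy of $f$. Let $[N]$ be the class of a cyclic permutation of $N$ basis vectors. The stalk of $\psi_{f\circ\rho}\C$ has class $[N_i]$ at a point which lies on only one component $D_i$ of $\rho^{-1}(V(f))$, and has class $0$ elsewhere. For $l\in I_1$, the local Milnor fiber of $g$ on $D^\circ_{\{l\}}$, at a point of $E$, has Euler characteristic $e_i$ if the point is in $D^\circ_{\{i,l\}}$, and $0$ otherwise. Integrating over $E$, we find that
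$$
[(\psi_f\C)_\0]=\sum_{i\in I_0}(\chi_i+\chi_{iH})[N_i],\qquad
[(\psi_{z_0}\psi_f\C)_\0]=\sum_{i\in I_0,\ l\in I_1}e_i\chi_{il}[N_l].
$$
The canonical triangles, together with \eqref{eq:link}, give
\begin{equation}\label{eq:class}
[M^0]+\gamma[1]=(-1)^n\big([(\psi_f\C)_\0]-[(\psi_{z_0}\psi_f\C)_\0]\big).
\end{equation}
Therefore $\Delta_{\alpha_0}+\gamma\sigma=(-1)^n(R_1-R_2)$, where
\begin{align*}
R_1(\theta)&:=\sum_{i\in I_0}\chi_i\,\sigma(N_i\theta),\\
R_2(\theta)&:=\sum_{i\in I_0,\ l\in I_1}e_i\chi_{il}\,\sigma(N_l\theta)-\sum_{i\in I_0}\chi_{iH}\,\sigma(N_i\theta).
\end{align*}
We shall prove that
\begin{equation}\label{eq:two}
|R_1(\theta)|\leq\gamma/2\qquad\text{and}\qquad|R_2(\theta)|\leq n\gamma/2.
\end{equation}
This gives the first assertion. Since $N_i\geq2$ for $i\in I_0$, the function $R_1$ is orthogonal to $\sin2\pi\theta$, and so the second assertion follows from the integral in \eqref{eq:fourier}. As $\sigma$ is left-continuous, it suffices to prove \eqref{eq:two} for rational $\theta$.

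\smallskip
{\it Step 2: a vector space of dimension $\gamma$.}
Let $K_\theta$ be the rank one local system on $\C^*$ with monodromy $\ee(-\theta)$. Let $\mathbf K$ be the extension by zero to $\U$ of the local system $f^*K_\theta$ on $\U-V(f)$, and put
$$W^*:=H^*(\psi_{z_0}\mathbf K)_\0.$$
The stalk $\mathbf K_\0$ is zero, so $W^*=H^*(\phi_{z_0}\mathbf K)_\0$. As $V(f)$ is a hypersurface, $\mathbf K[n+1]$ is perverse. It is constructible with respect to a stratification which does not depend on $\theta$. Since $z_0$ is generic, the perverse sheaf $\phi_{z_0}[-1]\mathbf K[n+1]$ is supported at the origin. Hence $W^*$ is concentrated in degree $n$. Its Euler characteristic is $1-\chi(\LL_V)$, and so $\dim W^n=\gamma$.

\smallskip
{\it Step 3: the Hodge polynomial of $W^*$.}
We have $R\rho_*\rho^*\mathbf K=\mathbf K$, and so $W^*=\mathbb H^*(E;\psi_g\rho^*\mathbf K)$. The local system $f^*K_\theta$ is an eigensheaf of the direct image of the constant sheaf under a cyclic cover $w^N=f$. By M.~Saito's theory \cite{mhm}, the restriction of $\psi_g\rho^*\mathbf K$ to the projective variety $E$ is therefore an eigensummand of a complex of mixed Hodge modules. Thus $W^*$ has a Hodge filtration, and $\hp W^*$ can be computed stratum by stratum from the cohomology sheaves $\mathcal H^k$ of $\psi_g\rho^*\mathbf K$. We carry out this usual computation (see \cite{steenvan} and \cite[Section 4]{dligusa}) with twisted coefficients.

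Near a point of $D_I^\circ\subseteq E$, choose coordinates in which $D_i=V(y_i)$ and $g=\prod_{i\in I}y_i^{e_i}$. If $I$ contains some $l\in I_1$, then $g$ does not involve $y_l$, while $\rho^*\mathbf K$ is extended by zero across $y_l=0$. So all of the $\mathcal H^k$ vanish on $D_I^\circ$.

Otherwise, the local Milnor fiber of $g$ is homotopy-equivalent to $\gcd(e_i\mid i\in I)$ tori of dimension $|I|-1$. Its preimage in the cyclic cover is also a union of tori, whose $H^k$ has type $(k,k)$. A non-trivial rank one local system on a torus has no cohomology. So, on $D_I^\circ$, the cup product gives
\begin{equation}\label{eq:torus}
\mathcal H^k\cong\mathcal H^0\otimes{\textstyle\bigwedge^k}\big(\C(-1)^{|I|-1}\big).
\end{equation}
Here $\mathcal H^0$ has finite monodromy and type $(0,0)$, and the monodromy of $g$ acts trivially on the second factor. Consequently,
\begin{equation}\label{eq:hp}
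\hp W^*=\sum_I(1-y)^{|I|-1}\,\hp H_c^*(D_I^\circ;\mathcal H^0),
\end{equation}
where $I$ runs over the subsets of $I_0\cup\{H\}$ which meet $I_0$.

Each term of \eqref{eq:hp} is a polynomial of degree at most $n$, because $\dim D_I^\circ=n+1-|I|$. By Step 2, the coefficients of $(-1)^n\hp W^*$ are non-negative and have sum $\gamma$. As $Q(y^p)=p-\frac n2$, we conclude that
\begin{equation}\label{eq:Qbound}
|Q(\hp W^*)|\leq n\gamma/2 .
\end{equation}

\smallskip
{\it Step 4: $Q(\hp W^*)=R_2(\theta)$.}
For $i\in I_0$ and $l\neq i$, put
$$e_{il}:=\gcd(e_i,e_l),\qquad x_{il}:=\theta\,(N_le_i-N_ie_l)/e_{il}.$$

First let $I=\{i\}$, and let $B_i:=\{\beta\in\mathbb Q/\Z\mid N_i\theta+e_i\beta\in\Z\}$. For $\beta\in B_i$, the local system $(f\circ\rho)^*K_\theta\otimes g^*K_\beta$ extends across $D_{\{i\}}^\circ$. Let $L_{i,\beta}$ be the restriction of this extension to $D^\circ_{\{i\}}$. Then $\mathcal H^0=\bigoplus_{\beta\in B_i}L_{i,\beta}$, and $L_{i,\beta}$ is the $\ee(\beta)$-eigensheaf of the monodromy of $g$.

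The monodromy of $L_{i,\beta}$ around $D_i\cap D_l$ is $\ee(-N_l\theta-e_l\beta)$. As $\beta$ runs through $B_i$, the class $N_l\theta+e_l\beta$ runs $e_{il}$ times through the solutions $u\in\mathbb R/\Z$ of $(e_i/e_{il})u=x_{il}$. By Lemma~\ref{lem:rr} and \eqref{eq:saw}, the contribution of $I$ to $Q(\hp W^*)$ is
$$\sum_{l\neq i}e_{il}\,\chi_{il}\,\sigma(x_{il}).$$

Next let $I=\{i,l\}$, where $l\notin I_1$. The local Milnor fiber is equivalent to $e_{il}$ circles, on each of which the local system has monodromy $\ee(\pm x_{il})$. Hence $\mathcal H^0$ has rank $e_{il}1_\Z(x_{il})$. Since $Q((1-y)P)=-P(1)$, the contribution of $I$ is $-e_{il}\chi_{il}1_\Z(x_{il})$. The sets with $|I|\geq3$ contribute nothing.

We now collect the coefficient of each $\chi_{il}$, using \eqref{eq:saw}.
\begin{itemize}
\item If $l\in I_0$, then $x_{li}=-x_{il}$, and the coefficient of $\chi_{il}=\chi_{li}$ is
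$e_{il}\big(\sigma(x_{il})+\sigma(-x_{il})-1_\Z(x_{il})\big)=0$.
\item If $l=H$, the coefficient is $\sigma(-N_i\theta)-1_\Z(N_i\theta)=-\sigma(N_i\theta)$.
\item If $l\in I_1$, then $e_{il}=e_i$, and the coefficient is $e_i\sigma(N_l\theta)$.
\end{itemize}
The total is $R_2(\theta)$. With \eqref{eq:Qbound}, this proves the second half of \eqref{eq:two}.

\smallskip
{\it Step 5: the bound on $R_1$.}
Let $w_\beta$ be the multiplicity of $\ee(\beta)$ as an eigenvalue of the monodromy of $z_0$ on $W^n$. By \eqref{eq:torus}, only the strata with $|I|=1$ contribute to the Euler characteristic of a generalized eigenspace. So $(-1)^nw_\beta$ is the sum of the $\chi_i$ for which $\beta\in B_i$. By \eqref{eq:saw},
$$(-1)^n\sum_\beta w_\beta\,\sigma(-\beta)=\sum_{i\in I_0}\chi_i\sum_{\beta\in B_i}\sigma(-\beta)=R_1(\theta).$$
As $\sum w_\beta=\gamma$ and $|\sigma|\leq\frac12$, the first half of \eqref{eq:two} follows.
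\end{proof}

\begin{rem}
The use of cyclic covers and of the non-negativity of Hodge numbers comes from the proofs, by Varchenko \cite{varchenko} and Steenbrink \cite{steensemi}, of the semicontinuity of the spectrum of an isolated singularity. The point of Step 4 is that the first moment of these Hodge numbers depends only on the eigenvalues of the monodromy, whatever the dimension of $\Sigma f$.
\end{rem}

We now pass to arbitrary $j$ and arbitrary isolating coordinates. Fix a Whitney stratification of $V(f)$, with connected strata including $\{\0\}$, with respect to which $\Pdot$ is constructible. For a stratum $S\subseteq\Sigma f$ of dimension $d_S$, the restriction of $f$ to a normal slice is a germ on $\C^{n+1-d_S}$. Let $\lambda_S$, $\gamma_S$, and $\alpha_S$ denote $\lambda^0$, $\gamma$, and $\alpha_0$ for this germ and a generic linear form. Below, $S$ runs over the strata with $\lambda_S\neq0$.

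The functors $\Psi^j$ and $\Phi^j$ also act on constructible functions. For an irreducible analytic set $X$, put $\varepsilon_X:=(-1)^{\dim X}\operatorname{Eu}_X$, where $\operatorname{Eu}$ is the local Euler obstruction.

\begin{defn}
We put $p_S^j:=(\Phi^j\varepsilon_{\overline S})(\0)$ and $\kappa^j:=\sum_Sp^j_S\,\gamma_S$.
\end{defn}

For generic coordinates, $p_S^j$ is the multiplicity of the $j$-dimensional polar variety of $\overline S$, and $\kappa^0=\gamma$. The next proposition is implicit in \cite{singenrich}.

\begin{prop}\label{prop:strata}
Suppose that the coordinates are isolating. Then $p_S^j\geq0$, and $p^j_S=0$ if $d_S<j$. Moreover,
$$\det(t-\alpha_j)=\prod_S\det(t-\alpha_S)^{p_S^j}.$$
If $f$ has multiplicity at least $m\geq2$ at every point of $\Sigma f$, then $\kappa^j\leq\lambda^j/(m-1)$.
\end{prop}

\begin{proof}
Vanishing cycles commute with restriction to a normal slice. So $\alpha_S$ is the monodromy on the normal Morse module of $\Pdot$ along $S$. If $\lambda_{S,\zeta}$ is the multiplicity of $\zeta$ as an eigenvalue of $\alpha_S$, the local index formula gives
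\begin{equation}\label{eq:index}
\chi(\Pdot_\zeta)=\sum_S\lambda_{S,\zeta}\,\varepsilon_{\overline S}.
\end{equation}
Call a constructible function {\it effective} if it is a non-negative combination of the $\varepsilon_X$. The formulas for the characteristic cycles of nearby and vanishing cycles show that $\psi_h[-1]$ and $\phi_h[-1]$ preserve effectivity, for every analytic $h$; see \cite{bmm} and \cite{singenrich}. Thus each $\Phi^j\varepsilon_{\overline S}$ is effective.

Near the origin, $\sum_S\lambda_S\Phi^j\varepsilon_{\overline S}=\chi(\Phi^j\Pdot)$ is a multiple of $\varepsilon_{\{\0\}}$. As the $\varepsilon_X$ are linearly independent, each $\Phi^j\varepsilon_{\overline S}$ is a non-negative multiple of $\varepsilon_{\{\0\}}$. So $p^j_S\geq0$. If $d_S<j$, then $\Psi^j\varepsilon_{\overline S}=0$ for reasons of dimension.

Applying $\Phi^j$ to \eqref{eq:index} gives the product formula. In particular $\lambda^j=\sum p_S^j\lambda_S$, and the last assertion follows from \eqref{eq:polar}.
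\end{proof}

For an arc $\mathcal A$ of the unit circle, let $|\mathcal A|$ be its length divided by $2\pi$. Let $\#_j(\mathcal A)$ be the number of eigenvalues of $\alpha_j$ in $\mathcal A$, counted with multiplicity.

\begin{thm}\label{thm:main}
Suppose that the coordinates are isolating, and let $0\leq j\leq s$. Then,

\smallskip
\noindent i) for all real $\theta$, \ $\big|\Delta_{\alpha_j}(\theta)+\kappa^j\sigma(\theta)\big|\leq\frac12(n-j+1)\,\kappa^j$;

\smallskip
\noindent ii) for every arc $\mathcal A$, \ $\big|\#_j(\mathcal A)-\lambda^j|\mathcal A|\big|\leq(n-j+2)\,\kappa^j$;

\smallskip
\noindent iii) for all $k\geq1$, \ $\big|\tr(\alpha_j^k)+\kappa^j\big|\leq2k(n-j+1)\,\kappa^j$;

\smallskip
\noindent iv) $|\tr\alpha_j+\kappa^j|\leq2(n-j)\,\kappa^j$, and so
$$\big|\chi(\LL^{s-j-1})-\chi(\LL^{s-j})\big|\leq\big(2(n-j)+1\big)\kappa^j.$$
\end{thm}

\begin{proof}
By Proposition~\ref{prop:strata}, $\Delta_{\alpha_j}=\sum p_S^j\Delta_{\alpha_S}$ and $\tr\alpha_j=\sum p^j_S\tr\alpha_S$, where $p^j_S\geq0$ and only strata with $n-d_S\leq n-j$ occur. Applying Theorem~\ref{thm:generic} to each normal slice gives i) and, with Theorem~\ref{thm:massey}, iv).

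Part iii) follows from i) and \eqref{eq:fourier}. By i), $|\Delta_{\alpha_j}|\leq\frac12(n-j+2)\kappa^j$. So \eqref{eq:arc} gives ii) for half-open arcs, and the remaining arcs follow by taking limits.
\end{proof}

\section{Bounds for the L\^e Numbers}\label{sec:bounds}

The factor $1/(m-1)$ in Proposition~\ref{prop:strata} is of no help when $f$ has double points. However, $\gamma$ is always much smaller than a large $\lambda^0$. For an isolated critical point, Teissier's Minkowski inequalities \cite{teissiermink} give $\lambda^0\geq\gamma^{1+1/n}$. We need a version for arbitrary critical loci; for other inequalities of this type, see \cite{masseymink}.

\begin{prop}\label{prop:mink}
If $n\geq1$ and $z_0$ is generic, then $\lambda^0\geq\frac n{n+1}\gamma^{1+1/n}$.
\end{prop}

\begin{proof}
Let $J$ be the Jacobian ideal, and let $\rho:Y\to\U$ be a log resolution of $J\cdot\mathfrak m$ which is an isomorphism over $\U-\Sigma f$. The partial derivatives of $f$ define a morphism $G:Y\to\mathbb P^n$. For each component $D_i$ of $\rho^{-1}(\0)$, let $a_i$ and $e_i$ be the orders of $J$ and $\mathfrak m$ along $D_i$, and let $d_i\geq0$ be the degree of $G|_{D_i}$.

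The fiber of $G$ over the generic point $[dz_0]$ meets $D_i$ in $d_i$ general points, at which $G|_{D_i}$ is a local isomorphism. Near each of these points, the fiber is a smooth curve transverse to $D_i$. The images of these curves are the branches of $\Gamma$. By \eqref{eq:polar},
$$\gamma=\sum d_ie_i,\qquad\lambda^0=\sum d_ia_i.$$

We claim that, for every integer $b\geq0$,
\begin{equation}\label{eq:bezout}
\sum_{a_i<(b+1)e_i}d_ie_i\leq b^n.
\end{equation}
For $b=0$, the sum is empty, since $J\subseteq\mathfrak m$. For $b\geq1$, let $P$ be the Taylor polynomial of $f$ of degree $b+1$. Suppose that $a_i<(b+1)e_i$, and let $t$ be a local equation of $D_i$ at one of the $d_i$ points. The partial derivatives of $f-P$ lie in $\mathfrak m^{b+1}$. So the functions
$$t^{-a_i}\,(\partial P/\partial z_r)\circ\rho,\qquad 1\leq r\leq n,$$
are holomorphic, and agree on $D_i$ with the corresponding functions for $f$. By the implicit function theorem, they too define a smooth curve transverse to $D_i$.

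The images of these curves are distinct branches at the origin, of multiplicity $e_i$, of one-dimensional components of the algebraic set $V(\partial P/\partial z_1,\dots,\partial P/\partial z_n)$. By the refined B\'ezout theorem \cite[Section 12.3]{fulton}, the degrees of the components of this set have sum at most $b^n$. This proves \eqref{eq:bezout}. Now
\begin{align*}
\lambda^0\geq\sum_id_ie_i\lfloor a_i/e_i\rfloor&=\sum_{b\geq0}\ \sum_{a_i\geq(b+1)e_i}d_ie_i\geq\sum_{b\geq0}\max(\gamma-b^n,0)\\
&\geq\int_0^{\gamma^{1/n}}(\gamma-u^n)\,du=\frac n{n+1}\gamma^{1+1/n}.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:power}
Suppose that $n\geq1$ and that the coordinates are generic. Then, for every arc $\mathcal A$,
$$\big|\#_0(\mathcal A)-\lambda^0|\mathcal A|\big|\leq(n+2)\gamma\leq(n+5)(\lambda^0)^{n/(n+1)},$$
and
$$
\big|\chi(\LL^{s-1})-1\big|\leq(2n+1)\gamma\leq\min\left\{(2n+4)(\lambda^0)^{n/(n+1)},\ \frac{(2n+1)\lambda^0}{\mult_\0f-1}\right\}.
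$$
\end{cor}

\begin{proof}
Proposition~\ref{prop:mink} gives $\gamma\leq\frac{n+1}n(\lambda^0)^{n/(n+1)}$. Combine this and \eqref{eq:polar} with the case $j=0$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
When $s=0$, the automorphism $\alpha_0$ is the classical monodromy. Thus the monodromy eigenvalues of isolated hypersurface singularities of a fixed dimension become equidistributed as the Milnor number tends to infinity.

When $f$ is homogeneous, $\gamma$ is the degree of the gradient map, called the polar degree. So a hypersurface in $\mathbb P^n$ with isolated singularities and polar degree $\gamma$ has at most $(2n+1)\gamma+1$ singular points, whatever its degree. For earlier applications of the spectrum to the polar degree, see \cite{sst}.
\end{rem}

The non-splitting theorem of Gabrielov, Lazzeri, and L\^e (see \cite{lesplit}) is the case $\mu=\sum\mu_i$ of the next corollary.

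\begin{cor}\label{cor:split}
Suppose that $f|_{V(z_0)}$ has an isolated critical point at the origin, with Milnor number $\mu$. For small $a\neq0$, suppose that $f|_{V(z_0-a)}$ has $r$ critical points near the origin on its zero level, with Milnor numbers $\mu_1,\dots,\mu_r$. Then
$$r-1\leq\big(2n-(-1)^n\big)\Big(\mu-\sum\mu_i\Big).$$
\end{cor}

\begin{proof}
The $r$ points form $\Sigma f\cap V(z_0-a)$, and we may assume that $r\geq1$. Then $s=1$, the coordinates are isolating, and $\tr\alpha_0=(-1)^n(r-1)$. By Theorem~\ref{thm:main} iv), it suffices to show that $\kappa^0\leq\mu-\sum\mu_i$.

The perverse sheaf $\C^\bullet_{V(f)}[n]$ has a normal Morse module of dimension $\gamma_S$ along $S$. The sheaf $\Phi^0\C^\bullet_{V(f)}[n]$ is supported at the origin, where its rank is
$$(-1)^n\big(1-\chi(B_\epsilon\cap V(f,z_0-a))\big)=\mu-\sum\mu_i.$$
By the argument of Proposition~\ref{prop:strata}, this rank is $\sum p_S^0\gamma_S=\kappa^0$ plus non-negative contributions from the other strata of $V(f)$.
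\end{proof}

\section{Examples}\label{sec:examples}

Our three examples show how far these results can be improved. In each, the coordinates $\mathbf z$ are generic.

\begin{exm}
Let $f=(x_0x_1\cdots x_n)^a$, where $n,a\geq1$. The closures of the strata are linear, so $p_S^j$ is $1$ if $d_S=j$, and is $0$ otherwise. On a normal slice to a $j$-dimensional stratum, $f$ becomes $(x_0\cdots x_c)^a$, where $c=n-j$. The polar curve of this germ is a line, so $\gamma_S=1$ and $\kappa^j=\binom{n+1}j$.

For this germ, the right side of \eqref{eq:class} is $(c+1)[a]$. This is clear for $c=0$. For $c\geq1$, the first term vanishes, and the open part of each of the $c+1$ hyperplanes meets the complex link in a set of Euler characteristic $(-1)^{c-1}$. Hence, for $0\leq j\leq s$,
$$\det(t-\alpha_j)=\left(\frac{(t^a-1)^{n-j+1}}{t-1}\right)^{\kappa^j}.$$

So equality holds in Theorem~\ref{thm:main} i) at $\theta=0$. For $a\geq2$ and the closed arc $\mathcal A=\ee([1/a,1-1/a])$, we find that
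$$\#_j(\mathcal A)-\lambda^j|\mathcal A|=(n-j+2-2/a)\,\kappa^j.$$
Thus the constant in ii) cannot be lowered. Also, $\tr(\alpha_j^a)+\kappa^j=a(n-j+1)\kappa^j$, so the constants in iii) and iv) are within a factor of $2$ of the best ones.

We have not been able to decide whether $|\tr\alpha_0+\gamma|\leq(n+1)\gamma$ always holds. For $n=2$, this would replace the factor $3$ in Corollary~\ref{cor:split} by $2$. That would be a local form of the bound $2b_1+1$ which Lin and Zaidenberg proposed for the number of singular points of an affine plane curve; see \cite{borodzik}.
\end{exm}

\begin{exm}
Let $f=(x_0^d+\dots+x_n^d)^2$, where $n\geq1$ and $d\geq2$. Then $\Sigma f=V(f)$, and $\Gamma$ consists of $(d-1)^n$ lines. So
$$\lambda^0=(2d-1)(d-1)^n,\qquad|\tr\alpha_0|=|\chi(\LL^{s-1})-1|=(d-1)^n.$$
Letting $d\to\infty$, we see that the exponent $n/(n+1)$ in the second estimate of Corollary~\ref{cor:power} is optimal. Since $\Delta_{\alpha_0}$ has mean zero, \eqref{eq:arc} and \eqref{eq:fourier} show that it is optimal in the first estimate as well.

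For $j\geq1$, Proposition~\ref{prop:strata} shows that every eigenvalue of $\alpha_j$ is $-1$, and $\lambda^j=|\tr\alpha_j|=d(d-1)^{n-j}$. So, for $j\geq1$, a large L\^e number does not by itself force equidistribution.
\end{exm}

\begin{exm}
One might hope that the inequality $|\chi(\LL^{s-1})-1|\leq\lambda^0$ comes from a Morse inequality, that is, that $\lambda^0$ bounds the sum of the reduced Betti numbers of $\LL:=\LL^{s-1}$. This is false.

Let $f(u,v,w)$ be a generic trilinear form on $\C^3\times\C^3\times\C^3$, so that $n=8$. By Bertini's theorem, $f$ defines a smooth divisor in $(\mathbb P^2)^3$. Hence, at each critical point, one of $u$, $v$, $w$ is zero. Multiplication of that vector variable by $\ee(\theta)$ fixes the point and multiplies $f$ by $\ee(\theta)$. So the monodromy is trivial on every stalk of $\Pdot$, and $\Pdot=\Pdot_1$. Therefore
$$\lambda^0=\tr\alpha_0=\chi(\LL)-1.$$

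As $\Sigma f$ is a cone, we may take $\LL=\Sigma f\cap V(z_0-1)$. The map $(u,v,w)\mapsto(|u|:|v|:|w|)$ takes $\LL$ to the boundary of a triangle. The fibers over the three vertices are affine planes, since $\Sigma f$ contains the three factors $\C^3$.

The three bilinear equations $f(u,v,\cdot)=0$ have a solution in $\mathbb P^2\times\mathbb P^2$. The plane spanned by the corresponding vectors $(u,0,0)$ and $(0,v,0)$ lies in $\Sigma f$. As $z_0$ is generic, we may scale both vectors so that $z_0=1$ on them. The segment which joins them lies in $\LL$ and maps homeomorphically onto an edge of the triangle. Do the same for the other two edges, and join the ends of the segments inside the affine planes. We obtain a loop of degree one, and so $b_1(\LL)\geq1$. Therefore
$$\sum_i\tilde b_i(\LL)=\chi(\LL)-1+2\sum_{i\text{ odd}}b_i(\LL)\geq\lambda^0+2.$$

Finally, take the sum of $N$ copies of $f$ in separate variables. Its critical locus is $(\Sigma f)^N$. By the Sebastiani--Thom isomorphism \cite{masseyst}, its $0$-dimensional L\^e number is $(\lambda^0)^N$, while the reduced Betti numbers of the complex link of its critical locus have sum at least $(\lambda^0+2)^N$. So any bound of the form $\sum\tilde b_i\leq C(n)\lambda^0$ would require $C(n)$ to grow exponentially. In particular, Corollary~\ref{cor:power} also fails for Betti numbers.
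\end{exm}

\end{document}
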